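\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate,hyperref}
\usepackage[left=2.6cm,right=2.6cm,top=3cm,bottom=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim1}{Claim~1}
\newtheorem*{claim2}{Claim~2}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}
\def\Z{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{Equivalent Weyl--Heisenberg SICs are Clifford equivalent in all dimensions other than three}
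\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A SIC is a set of $d^2$ equiangular lines in $\CC^d$, and a Weyl--Heisenberg SIC is one that forms an orbit of the Weyl--Heisenberg group. For a prime $d\ne 3$, Zhu showed that every unitary or antiunitary equivalence between two such SICs normalises the Weyl--Heisenberg group, and he showed that this fails for $d=3$ (J. Phys. A, 2010). We prove the same statement in every dimension $d\ne 3$. We also prove that, for $d\ne 3,8$, a SIC has at most one transitive abelian group of projective unitary symmetries.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $d\ge 2$ be an integer. A \emph{SIC} (symmetric informationally complete measurement) in dimension $d$ is a set $X$ of $d^2$ orthogonal projections of rank one on $\CC^d$ such that $\tr(\Pi\Pi')=1/(d+1)$ for all distinct $\Pi,\Pi'\in X$. The ranges of these projections form a system of equiangular lines of the largest possible size. Unitary and antiunitary operators act on SICs by conjugation, and two SICs in the same orbit are called \emph{equivalent}. The stabiliser of $X$ in the projective unitary group $\PU(d)$ is denoted by $\aut(X)$.

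Let $e_j$ ($j\in\Z_d$) be the standard basis of $\CC^d$. The operators $e_j\mapsto e_{j+1}$ and $e_j\mapsto \exp(2\pi ij/d)e_j$ generate a subgroup $W_d\cong\Z_d^2$ of $\PU(d)$, the \emph{Weyl--Heisenberg group}. A SIC which is an orbit of $W_d$ is a \emph{Weyl--Heisenberg SIC}. The unitary and antiunitary operators normalising $W_d$ form the \emph{extended Clifford group}. This group permutes the Weyl--Heisenberg SICs, and two of them lying in the same orbit are called \emph{Clifford equivalent}.

Zauner~\cite{Za} and Renes et al.~\cite{RBSC} conjectured that Weyl--Heisenberg SICs exist in all dimensions. Since the work of Appleby~\cite{Ap}, they have been classified up to Clifford equivalence. For instance, the tables of Scott and Grassl~\cite{SG} list orbits and stabilisers in the extended Clifford group, and the class number formula conjectured by Kopp and Lagarias~\cite{KL} counts these orbits. This describes the geometry of the lines only if there are no further equivalences or symmetries. To decide whether there are any is the analogue for SICs of the Cayley isomorphism problem for graphs~\cite{B}. Zhu solved it in prime dimension.

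\begin{thm}[\cite{Z10}]
Let $d\ne 3$ be a prime. A unitary or antiunitary operator on $\CC^d$ which maps a Weyl--Heisenberg SIC onto a Weyl--Heisenberg SIC belongs to the extended Clifford group. In dimension $3$ there are equivalent Weyl--Heisenberg SICs which are not Clifford equivalent.
\end{thm}

The proof depends on the structure of linear groups of prime degree. For composite $d$, Zhu~\cite{Z12} computed the symmetry groups and equivalences of the solutions known at the time, and found no exception. As far as we know, the question has remained open in composite dimension apart from such computations. Our main result settles it.

\begin{thm}\label{thm:main}
Let $d\ne 3$. A unitary or antiunitary operator on $\CC^d$ which maps a Weyl--Heisenberg SIC onto a Weyl--Heisenberg SIC belongs to the extended Clifford group.
\end{thm}

Thus, for $d\ne 3$, equivalent Weyl--Heisenberg SICs are Clifford equivalent, and the stabiliser of such a SIC in the extended Clifford group is its full symmetry group. The proof also gives two extensions. The first covers all abelian groups, including tensor products of Weyl--Heisenberg groups. The second does not assume equiangularity.

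\begin{thm}\label{thm:abelian}
If $X$ is a SIC in dimension $d\ne 3,8$, then $\aut(X)$ has at most one transitive abelian subgroup.
\end{thm}

\begin{thm}\label{thm:squarefree}
Let $d$ be square-free and not divisible by $3$. Let $X$ and $Y$ be $W_d$-orbits of rank one orthogonal projections, each of which spans the space of all operators on $\CC^d$. Then every unitary or antiunitary operator mapping $X$ onto $Y$ belongs to the extended Clifford group.
\end{thm}

The strategy is taken from the proof by Kov\'acs and Somlai~\cite{KS} that dihedral groups of square-free order are DCI-groups, which builds on an idea of Muzychuk~\cite{M99}. They pass to a minimal overgroup $G$ of the regular group, and show that $G$ is solvable by applying the classification of primitive groups with a regular cyclic or dihedral subgroup to a minimal block. They then compare the regular group with the Fitting subgroup of $G$, which contains its own centraliser. We make two changes. Since we need normality of the regular group, and not only conjugacy, our overgroup is minimal among those in which it is not normal. Also, we replace solvability by the absence of components, which has the same consequence for the Fitting subgroup. This step uses a theorem of Li~\cite{L03}, and through it the classification of finite simple groups.

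In Section~\ref{sec:bases} we translate the problem into the language of permutation groups and reduce the three theorems above to Theorem~\ref{thm:main-v2}. Components are excluded in Section~\ref{sec:components}, and Theorem~\ref{thm:main-v2} is proved in Section~\ref{sec:proof}.

\subsection*{Notation}
Let $G$ be a finite subgroup of $\PU(d)$.
\begin{itemize}
\item $\cM$ is the algebra of all linear operators on $\CC^d$.
\item For $g\in\PU(d)$, we write $\tilde g$ for a unitary operator representing $g$. The element $g$ acts on $\cM$ by $Y\mapsto \tilde gY\tilde g^{-1}$.
\item $\cA(G)$ is the linear span of the operators $\tilde g$ ($g\in G$), and $\cC(G)$ is its commutant in $\cM$. Both are self-adjoint algebras containing the identity, and each is the commutant of the other.
\item Commutators are defined by $[g,h]=ghg^{-1}h^{-1}$.
\item $Z(G)$, $F(G)$ and $O_p(G)$ are the centre, the Fitting subgroup and the largest normal $p$-subgroup of $G$.
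\item If $H$ is abelian, then $H_p$ is its Sylow $p$-subgroup. Computations inside $H$ are often written additively.
\end{itemize}

\section{Covariant bases}\label{sec:bases}

Let $X$ be a basis of $\cM$ consisting of orthogonal projections of rank one, and let $\aut(X)$ be its stabiliser in $\PU(d)$. This group acts faithfully on $X$. If $H\le\aut(X)$ is abelian and transitive on $X$, then we call $(X,H)$ a \emph{covariant basis}. The Gram matrix of a SIC is $(dI+J)/(d+1)$, where $J$ is the all-one matrix. It is non-singular, so every SIC is a basis of $\cM$.

Fix a covariant basis $(X,H)$. The group $H$ is regular, so it has order $d^2$ and is its own centraliser in $\aut(X)$. Fix also $\Pi_0\in X$ and a unit vector $\psi$ in its range. When convenient, we identify $h\in H$ with $\tilde h\Pi_0\tilde h^{-1}\in X$. The following observations are standard (compare~\cite{Z15}).

\begin{lem}\label{lem:basic}
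Let $K\le\aut(X)$ and $g\in\aut(X)$.
\begin{enumerate}[\rm (i)]
\item The sums of the $K$-orbits on $X$ form a basis of $\cC(K)$.
\item The number of fixed points of $g$ on $X$ is $|\tr\tilde g|^2$.
\item $\tilde g\in\cA(K)$ if and only if $g$ fixes setwise every $K$-orbit.
\end{enumerate}
\end{lem}
\begin{proof}
The space $\cM$ is the permutation module of $\aut(X)$ on $X$. Its $K$-fixed subspace is $\cC(K)$, and the trace of $g$ on it is $|\tr\tilde g|^2$. This gives (i) and (ii). Part (iii) follows from (i), because $\cA(K)$ is the commutant of $\cC(K)$.
\end{proof}

By (ii), the operators $\tilde h$ ($h\in H$) are pairwise orthogonal for the trace inner product, so they form a basis of $\cM$. For $x,y\in H$ define the scalar $\pair{x}{y}$ by
\[
\tilde x\tilde y=\pair{x}{y}\,\tilde y\tilde x .
\]
This is an alternating bicharacter of $H$. It is non-degenerate, since the centre of $\cM$ consists of scalars. For $B\le H$, let $B^\perp$ be the annihilator of $B$ under this pairing. Every $\tilde h$ is an eigenvector for conjugation by $B$, and therefore
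\begin{equation}\label{eq:algebras}
\dim\cA(B)=|B|,\qquad \cC(B)=\cA(B^\perp),\qquad \cA(B)\cap\cC(B)=\cA(B\cap B^\perp).
\end{equation}

Let $H\le G\le\aut(X)$. We call $B\le H$ a \emph{$G$-subgroup} if its orbits form a system of blocks for $G$. These are the subgroups belonging to the Schur ring of $G$ over $H$, as used in~\cite{KS}. Since $H$ is abelian and regular, every system of blocks for $G$ arises from a unique $G$-subgroup.

\begin{lem}\label{lem:blocks}
Let $H\le G\le\aut(X)$.
\begin{enumerate}[\rm (i)]
\item If $C$ is a $G$-subgroup, then so is $C\cap C^\perp$.
\item If $M\trianglelefteq G$, then $M$ has the same orbits as some $G$-subgroup $C$, and $\cA(M)=\cA(C)$.
\item The group $F(G)H$ is nilpotent.
\end{enumerate}
\end{lem}
\begin{proof}
(i): By Lemma~\ref{lem:basic}(i), $C$ is a $G$-subgroup if and only if $\cC(C)$ is $G$-invariant, that is, if and only if $\cA(C)$ is $G$-invariant. In this case the centre $\cA(C\cap C^\perp)$ of $\cA(C)$ is $G$-invariant too.

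(ii): The $M$-orbits form a system of blocks, so they are the orbits of a $G$-subgroup $C$. By Lemma~\ref{lem:basic}(i), $\cC(M)=\cC(C)$.

(iii): Apply (ii) to $M=O_p(G)$. Then $C$ is a $p$-group, so $H_q\le C^\perp$ for every prime $q\ne p$. By \eqref{eq:algebras}, $H_q$ centralises $O_p(G)$. Hence the $p$-groups $O_p(G)H_p$ for different primes $p$ centralise one another, and their product is $F(G)H$.
\end{proof}

Suppose that $g\in\aut(X)$ normalises $H$. Define the endomorphism $\nu_g$ of $H$ by $\nu_g h=[g,h]$. Then $\nu_g$ depends only on the coset $Hg$, and $\nu_g=0$ if and only if $g\in H$. Conjugation by $g$ is the automorphism $1+\nu_g$ of $H$. It preserves the pairing, whence
\begin{equation}\label{eq:adjoint}
\pair{\nu_gx}{y}=\pair{x}{\nu_{g^{-1}}y}\quad(x,y\in H),\qquad (\nu_gH)^\perp=\ker\nu_g .
\end{equation}
We call $g$ a \emph{shear} if $\nu_g\ne0$ and $\nu_g^2=0$, and a \emph{$p$-shear} if moreover $p\nu_g=0$ for the prime $p$. If $g$ is a shear, then $\nu_{g^j}=j\nu_g$, so some power of $g$ is a $p$-shear for some $p$. After multiplication by an element of $H$, a shear may be assumed to fix $\Pi_0$.

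\begin{lem}\label{lem:shear}
Let $g$ be a $p$-shear fixing $\Pi_0$, and choose $\tilde g$ so that $\tilde g\psi=\psi$. Put $B=\nu_gH$, $b=|B|$ and $U=H/B^\perp$. Then $b$ divides $d$. Moreover, there are mutually orthogonal projections $Q_u$ ($u\in U$) with sum $1$, and $p$-th roots of unity $\gamma(u)$, with the following properties.
\begin{enumerate}[\rm (i)]
\item $\tilde xQ_u\tilde x^{-1}=Q_{u+x}$ for $x\in H$, and each $h\in B$ is represented by $\sum_u\pair{h}{u}Q_u$.
\item $\tilde g=\sum_u\gamma(u)Q_u$. In particular, $Q_u\psi=0$ unless $u$ belongs to
\[
\Sigma:=\{u\in U\mid\gamma(u)=1\}.
\]
\item $\big|\sum_u\gamma(u)^j\big|=\sqrt b$ for $0<j<p$.
\item For each $x\in H$ there is a constant $c_x$ such that $\gamma(u)/\gamma(u-x)=c_x\pair{\nu_gx}{u}$ for all $u\in U$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:adjoint}, $B\le\ker\nu_g=B^\perp$. So $\cA(B)$ is commutative, and it is spanned by its $b$ minimal projections. The group $H$ permutes these with kernel $B^\perp$. It does so transitively, because the sum of an orbit is central in $\cM$. Thus $U$ acts on them regularly, they all have rank $d/b$, and they can be labelled so that $\tilde xQ_u\tilde x^{-1}=Q_{u+x}$. If $h\in B$ and $\tilde h$ is chosen with $\tilde hQ_0=Q_0$, then $\tilde hQ_u=\pair{h}{u}Q_u$. This proves (i).

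Under the identification of $X$ with $H$, the element $g$ acts as $1+\nu_g$. Hence $g^p=1$, and so $\tilde g^p=1$. Also, $g$ fixes every $B$-orbit, so $\tilde g\in\cA(B)$ by Lemma~\ref{lem:basic}(iii). This proves (ii).

For $0<j<p$, the element $g^j$ has $|\ker\nu_g|=d^2/b$ fixed points, while $\tr\tilde g^j=(d/b)\sum_u\gamma(u)^j$. So (iii) follows from Lemma~\ref{lem:basic}(ii). Finally, $\nu_gx$ is represented by
\[
\tilde g\tilde x\tilde g^{-1}\tilde x^{-1}=\sum_u\gamma(u)\gamma(u-x)^{-1}Q_u,
\]
and comparison with (i) gives (iv).
\end{proof}

We say that $(X,H)$ is \emph{rigid} if it has no shears, or if $H\cong\Z_8^2$ and $\nu_g$ is multiplication by $4$ for every shear $g$.

The next proposition is the only place where equiangularity is used. In prime dimension it is contained in~\cite{Z10}. The identity \eqref{eq:auto} in its proof is well known for cyclic $B$ of order $d$ (see~\cite{Kh}), and the integrality argument for $p=2$ is modelled on one of Godsil and Roy~\cite{GR}.

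\begin{prop}\label{prop:SIC}
Let $X$ be a SIC. If $d\ne3,8$, or if $H\cong\Z_8^2$, then $(X,H)$ is rigid.
\end{prop}
\begin{proof}
Let $g$ be a $p$-shear fixing $\Pi_0$, and use the notation of Lemma~\ref{lem:shear}. The function $P(u)=\|Q_u\psi\|^2$ is a probability distribution on $U$ supported on $\Sigma$. For $h\in B$ put $\hat P(h)=\sum_uP(u)\pair{h}{u}$. By Lemma~\ref{lem:shear}(i),
\[
|\hat P(h)|^2=\tr(\Pi_0\,\tilde h\Pi_0\tilde h^{-1})=\frac1{d+1}\qquad(h\ne0).
\]
Fourier inversion gives
\begin{equation}\label{eq:auto}
\sum_uP(u)^2=\frac{d+b}{b(d+1)},\qquad \sum_uP(u)P(u+v)=\frac{d}{b(d+1)}\quad(0\ne v\in U).
\end{equation}
We claim that
\begin{equation}\label{eq:bounds}
\frac{b+1}2\le\frac{b(d+1)}{d+b}\le|\Sigma|\le\frac{b+(p-1)\sqrt b}{p}.
\end{equation}
The first inequality is equivalent to $(b-1)(d-b)\ge0$, so it holds, with equality only if $d=b$. The second is the Cauchy--Schwarz inequality, with equality only if $P$ is constant on $\Sigma$. The third follows from Lemma~\ref{lem:shear}(iii) and the identity $p|\Sigma|=\sum_{j=0}^{p-1}\sum_u\gamma(u)^j$.

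Suppose that $p$ is odd. The outer terms of \eqref{eq:bounds} give $(\sqrt b-1)\big((p-2)\sqrt b-p\big)\le0$. Since $b>1$ is a power of $p$, this forces $p=3$ and $b\in\{3,9\}$. If $b=3$, then $|\Sigma|=2$, and so $d=3$, which is excluded. If $b=9$, then equality holds throughout \eqref{eq:bounds}. Thus $d=9$, and $P$ takes only the values $0$ and $1/5$. The second sum in \eqref{eq:auto} is then an integer multiple of $1/25$, but it equals $1/10$, a contradiction.

Thus $p=2$, and $\sum_u\gamma(u)=2|\Sigma|-b$ is a positive integer $s$. By Lemma~\ref{lem:shear}(iii), $b=s^2$, so $s\ge2$ and $|\Sigma|=s(s+1)/2$. The middle inequality in \eqref{eq:bounds} now reads $d\le s^2+2s$.

Since $\Sigma\ne U$, there is $u\in U$ with $P(u)=0$. The numbers $\hat P(h)$ are real, so
\[
0=bP(u)=\sum_{h\in B}\hat P(h)\pair{h}{u}=1+\frac{n}{\sqrt{d+1}}
\]
for some integer $n$. Hence $d+1$ is a square. As $s^2\le d\le s^2+2s$, we get $d=s^2+2s$. Since $s^2$ divides $d$, it follows that $s=2$, $b=4$ and $d=8$. This proves the proposition for $d\ne 3,8$.

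It remains to consider $H\cong\Z_8^2$. Here $B=4H$ and $\ker\nu_g=2H$. As $\gamma=\pm1$ and $2U=0$, the left side of the identity in Lemma~\ref{lem:shear}(iv) does not change when $u$ is replaced by $u+x$. Therefore $\pair{\nu_gx}{x}=1$ for all $x\in H$. If $x\notin2H$, then the annihilator of $x$ is the cyclic group generated by $x$. So $\nu_gx$ is the involution in this group, namely $4x$. Thus $\nu_g$ is multiplication by $4$ for every $2$-shear $g$.

If some shear were not a $2$-shear, then one of its powers $f$ would be a shear such that $f^2$ is a $2$-shear. Then $2\nu_f=4$, so $\nu_f=2(1+2\theta)$ for an endomorphism $\theta$ of $H$. This gives $\nu_f^2=4\ne0$, a contradiction.
\end{proof}

\begin{rem}
Shears do occur in dimension $8$. One of the Weyl--Heisenberg SICs in this dimension has an antiunitary symmetry acting on $W_8$ by the matrix $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$, see~\cite{GS}. The sixth power of this matrix is multiplication by $5$ modulo $8$.
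\end{rem}

\begin{prop}\label{prop:squarefree}
If $d$ is square-free and not divisible by $3$, then $(X,H)$ has no shears.
\end{prop}
\begin{proof}
Otherwise Lemma~\ref{lem:shear} applies, with $b=p\ne3$. Its part (iii) rules out $p=2$, so $p\ge5$. Let $x\in H\setminus B^\perp$. Then $x$ generates $U$ and $\nu_gx$ generates $B$, so $\eta=\pair{\nu_gx}{x}$ is a primitive $p$-th root of unity. By part (iv), $c_x$ is a power of $\eta$, and
\[
\gamma(jx)=\gamma(0)\,c_x^{\,j}\,\eta^{j(j+1)/2}.
\]
Hence $\gamma$ takes each value at most twice, and $|\Sigma|\le2$. As $p\ge5$, there is $y\in H$ with $\Sigma\cap(\Sigma+y)=\emptyset$. Then $\tilde y\psi$ is orthogonal to $\psi$, that is, $\tr(\tilde y\Pi_0)=0$. The $H$-conjugates of $\tilde y$ are scalar multiples of $\tilde y$, so $\tr(\tilde y\Pi)=0$ for all $\Pi\in X$. This is impossible, because $X$ spans $\cM$.
\end{proof}

\begin{lem}\label{lem:mutual}
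Let $(X,H)$ be rigid, and let $H'\le\aut(X)$ be transitive and abelian. If $H$ and $H'$ normalise each other, then $H=H'$.
\end{lem}
\begin{proof}
We have $[H',H]\le H\cap H'$, so every $g\in H'\setminus H$ is a shear. Suppose that such an element $g$ exists. Then $H\cong\Z_8^2$, and $H'$ induces on $H$ a group of automorphisms of order $2$. Hence $|H\cap H'|=32$. But $H\cap H'\le\ker\nu_g=2H$, which has order $16$.
\end{proof}

The results stated in the introduction are consequences of the following theorem.

\begin{thm}\label{thm:main-v2}
If $(X,H)$ is a rigid covariant basis, then $H$ is normal in $\aut(X)$.
\end{thm}

\begin{proof}[Proof of Theorems~\ref{thm:main}--\ref{thm:squarefree}]
If $(X,H)$ and $(X,H')$ are both rigid, then $H=H'$ by Theorem~\ref{thm:main-v2} and Lemma~\ref{lem:mutual}. Together with Proposition~\ref{prop:SIC}, this proves Theorem~\ref{thm:abelian}.

Now let $R$ be a unitary or antiunitary operator mapping $X$ onto $Y$, where $X$ and $Y$ are as in Theorem~\ref{thm:main} or Theorem~\ref{thm:squarefree}. Then $W_d$ and $R^{-1}W_dR$ are transitive subgroups of $\aut(X)$ isomorphic to $\Z_d^2$. By Proposition~\ref{prop:SIC} or~\ref{prop:squarefree}, each of them forms a rigid covariant basis with $X$. So they coincide, which means that $R$ normalises $W_d$.
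\end{proof}

\section{Components of overgroups}\label{sec:components}

A \emph{component} of a finite group $G$ is a subnormal quasisimple subgroup. We use the following standard facts (see~\cite[Section~6.5]{KSbook}). A component either lies in a given normal subgroup or centralises it. Distinct components centralise each other. If $G$ has no components, then $C_G(F(G))\le F(G)$.

The following theorem takes the place of the solvability theorems in~\cite{KS,M99}.

\begin{thm}\label{thm:components}
Let $(X,H)$ be a covariant basis and $H\le G\le\aut(X)$. Then $G$ has no components. In particular, $C_G(F(G))\le F(G)$.
\end{thm}

We need the classification of primitive groups with a regular abelian subgroup, in the form below.

\begin{thm}[{\cite[Theorem~1.1]{L03}}]\label{thm:Li}
Let $K$ be a finite primitive permutation group which contains a regular abelian subgroup and has non-abelian socle. Then the underlying set can be identified with $\Omega^l$, for some $l\ge1$, in such a way that the socle is $T^l$ acting coordinatewise. Here $T\le\sym(\Omega)$ is a transitive non-abelian simple group, and with $m=|\Omega|$ one of the following holds.
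\begin{enumerate}[\rm (a)]
\item $T=A_m$ and $m\ge5$.
\item $T=\PSL(r,q)$, $m=(q^r-1)/(q-1)$, and $\Omega$ is the set of points or of hyperplanes of the projective space.
\item $m\in\{11,12,23\}$, and $T$ is $\PSL(2,11)$ or a Mathieu group.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:cycles}
Let $T$ and $\Omega$ be as in Theorem~\ref{thm:Li}. There is $t\in T$ such that, for every automorphism $\alpha$ of $T$, the group $\langle\alpha(t)\rangle$ has fewer than $\sqrt m$ orbits on $\Omega$.
\end{lem}
\begin{proof}
In all cases $m\ge5$, so $2<\sqrt m$. In case (a), let $t$ be a cycle of length $m$ or $m-1$, whichever is odd. Automorphisms preserve its cycle type, also for $m=6$, where $t$ has order $5$. So there are at most two orbits. In case (c), an element of order $11$ (if $m\le12$) or $23$ (if $m=23$) has at most two orbits.

In case (b), let $S$ be a Singer subgroup of $\PGL(r,q)$. It is cyclic, and regular both on points and on hyperplanes. Let $t$ generate $S\cap T$, which has index $e=\gcd(r,q-1)$ in $S$. Every automorphism of $T$ is induced by a collineation or a correlation, so $\langle\alpha(t)\rangle$ has $e$ orbits on $\Omega$. If $r=2$, then $e\le2$. If $r\ge3$, then $e^2\le(q-1)^2<m$.
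\end{proof}

\begin{lem}\label{lem:perfect}
If a perfect subgroup $L\le\PU(d)$ centralises $g\in\PU(d)$, then $\tilde g$ commutes with $\tilde x$ for all $x\in L$.
\end{lem}
\begin{proof}
The map $x\mapsto[\tilde x,\tilde g]$ is a homomorphism from $L$ to the group of non-zero scalars, so it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Suppose that $L_1,\ldots,L_s$ is a conjugacy class of components of $G$. Then $E=L_1\cdots L_s$ is a non-trivial perfect normal subgroup. By Lemma~\ref{lem:blocks}, there is a $G$-subgroup $C$ with the same orbits as $E$, we have $\cA(C)=\cA(E)$, and $B=C\cap C^\perp$ is a $G$-subgroup. The algebra $\cA(E)$ is not commutative, so $B<C$. Put $k=\sqrt{|C:B|}$.

\begin{claim1}
There is no $G$-subgroup strictly between $B$ and $C$.
\end{claim1}

Let $D$ be a $G$-subgroup with $B\le D<C$, and let $N$ be the kernel of the action of $G$ on the set of $D$-orbits. The $E$-orbits are longer than the $D$-orbits, so $E\not\le N$. As the groups $L_i$ are conjugate, none of them lies in $N$. Hence $E$ centralises $N$, and in particular $D$. By Lemma~\ref{lem:perfect} and \eqref{eq:algebras}, $\cA(D)\subseteq\cC(E)=\cA(C^\perp)$. Thus $D\le C\cap C^\perp=B$, which proves Claim~1.

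\begin{claim2}
There are elements $t_i\in L_i$ such that $A=\langle B,t_1,\ldots,t_s\rangle$ has fewer than $k$ orbits on every $C$-orbit.
\end{claim2}

Let $\Delta$ be a $C$-orbit, and let $\bar\Delta$ be the set of $B$-orbits in $\Delta$. Denote by $K$ the group induced on $\bar\Delta$ by the setwise stabiliser of $\Delta$ in $G$. By Claim~1, $K$ is primitive, and $C$ induces a regular abelian subgroup of $K$.

The image $\bar L_i$ of $L_i$ in $K$ is either trivial or a component of $K$. Not all images are trivial, since $E$ is transitive on $\Delta$. A non-trivial abelian normal subgroup of $K$ would be self-centralising, and it would be centralised by every component. So the socle of $K$ is non-abelian, and Theorem~\ref{thm:Li} gives $\bar\Delta=\Omega^l$ with $m^l=k^2$.

The components of $K$ are the $l$ simple factors of its socle. Each factor is equal to some $\bar L_i$, because $E$ is transitive on $\Omega^l$. The index $i$ is unique, because distinct groups $L_i$ commute.

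As $H$ permutes the $C$-orbits transitively, we may use the same $T$, $\Omega$ and $l$ for all $\Delta$. Choose an isomorphism $L_i/Z(L_i)\to T$ for each $i$, and let $t_i\in L_i$ be a preimage of the element $t$ from Lemma~\ref{lem:cycles}. For every $\Delta$, the group $\langle t_1,\ldots,t_s\rangle$ then acts on $\bar\Delta=\Omega^l$ as
\[
\langle\alpha_1(t)\rangle\times\cdots\times\langle\alpha_l(t)\rangle,
\]
where $\alpha_1,\ldots,\alpha_l$ are automorphisms of $T$. This group has fewer than $(\sqrt m)^l=k$ orbits. Since $B\le A$, Claim~2 follows.
\medskip

There are $d^2/|C|$ orbits of $C$. By Claim~2 and Lemma~\ref{lem:basic}(i),
\begin{equation}\label{eq:few}
\dim\cC(A)<\frac{kd^2}{|C|}=\frac{d^2}{k|B|}.
\end{equation}

On the other hand, the operators $\tilde t_i$ lie in $\cA(C)$, and they commute with one another by Lemma~\ref{lem:perfect}. Also, $\cA(B)$ is the centre of $\cA(C)$. Hence $\cA(A)$ is a commutative self-adjoint subalgebra of $\cA(C)$. By \eqref{eq:algebras}, $\cA(C)$ is a direct sum of $|B|$ full matrix algebras, whose degrees $k_j$ satisfy $\sum_jk_j^2=|C|$. Therefore
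\[
n:=\dim\cA(A)\le\sum_jk_j\le\sqrt{|B||C|}=k|B|.
\]
Let $d_1,\ldots,d_n$ be the ranks of the minimal projections of $\cA(A)$. Their sum is $d$, so
\[
\dim\cC(A)=\sum_{j=1}^nd_j^2\ge\frac{d^2}{n}\ge\frac{d^2}{k|B|}.
\]
This contradicts \eqref{eq:few}.
\end{proof}

\begin{rem}
The group $G$ in Theorem~\ref{thm:components} need not be solvable. The Hoggar lines form a SIC $X$ in dimension $8$ with $\aut(X)\cong\Z_2^6\rtimes\PSU(3,3)$, see~\cite{Z15}.
\end{rem}

\section{Proof of Theorem~\ref{thm:main-v2}}\label{sec:proof}

Suppose that the theorem is false. We obtain a contradiction from three lemmas, in which
\begin{itemize}
\item $(X,H)$ is a rigid covariant basis,
\item $G$ is minimal, with respect to inclusion, among the subgroups of $\aut(X)$ that contain $H$ as a non-normal subgroup,
\item $H'=g_0Hg_0^{-1}$ is different from $H$, where $g_0\in G$, and
\item $Z=H\cap H'$ and $F=F(G)$.
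\end{itemize}
By minimality, $H$ is normal in every proper subgroup of $G$ containing it. Conjugation by $g_0$ shows that the same is true of $H'$.

\begin{lem}\label{lem:minimal}
The following hold.
\begin{enumerate}[\rm (i)]
\item $G$ is generated by $H$ and $H'$, it is not nilpotent, and $Z=Z(G)$.
\item If $y\in H'$ and $[y,H]\le Z$, then $y\in Z$. The same holds with $H$ and $H'$ interchanged.
\item $F$ normalises $H$ and $H'$, and $F\cap H>Z$.
\end{enumerate}
\end{lem}
\begin{proof}
(i): If $H$ and $H'$ generated a proper subgroup of $G$, then both would be normal in it, contrary to Lemma~\ref{lem:mutual}. If $G$ were nilpotent, then a maximal subgroup containing $H$ would be normal, and so would contain $H'$ as well. Finally, $Z$ commutes with $H$ and $H'$, so $Z\le Z(G)$. The reverse inclusion holds because $H$ and $H'$ are self-centralising.

(ii): The subgroup generated by $y$ and $Z$ is normalised by $H$ and by $H'$, so it is normal in $G$. It lies in $H'$, hence also in the conjugate $H$ of $H'$.

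(iii): By Lemma~\ref{lem:blocks}(iii), $FH$ is nilpotent, so $FH<G$ by (i). Thus $F$ normalises $H$, and hence also $H'$. It follows that $[F,H]\le F\cap H$ and $[F,H']\le F\cap H'$.

Suppose that $F\cap H=Z$. Then also $F\cap H'=Z$, and (i) gives $[F,G]\le Z$. By the three subgroups lemma, $[G,G]$ centralises $F$. So $[G,G]\le F$ by Theorem~\ref{thm:components}. Then $[[G,G],G]\le Z$, and $G$ is nilpotent, contrary to (i).
\end{proof}

\begin{lem}\label{lem:chief}
There is a normal subgroup $M$ of $G$, with $Z<M\le F$, such that $M/Z$ is a chief factor of $G$ and $M=(M\cap H)(M\cap H')$.
\end{lem}
\begin{proof}
Let $N\trianglelefteq G$ with $N\le F$. By Lemma~\ref{lem:minimal}(iii), $N\cap H$ and $N\cap H'$ are normal in $N$, and they contain $[N,H]$ and $[N,H']$, respectively. Hence
\[
N^*:=(N\cap H)(N\cap H')
\]
is a subgroup normalised by $H$ and $H'$, that is, a normal subgroup of $G$.

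We have $F^*>Z$ by Lemma~\ref{lem:minimal}(iii). Let $M/Z$ be a minimal normal subgroup of $G/Z$ contained in $(F\cap H)(F\cap H')/Z$. Suppose that $M\cap H=Z$, so that $[M,H]\le Z$. Write an element of $M$ as $xy$ with $x\in H$ and $y\in F\cap H'$. It acts on $H$ in the same way as $y$, so $[y,H]\le Z$. By Lemma~\ref{lem:minimal}(ii), $y\in Z$. This shows that $M\le H$, and so $M=Z$, a contradiction. Therefore $Z<M^*\le M$, and $M=M^*$ by the minimality of $M/Z$.
\end{proof}

Fix such a subgroup $M$, and put $A=M\cap H$ and $A'=M\cap H'=g_0Ag_0^{-1}$. Both groups properly contain $Z$. Bars denote images modulo $Z$. Since $M$ is nilpotent, $\bar M$ is an irreducible $\FF_pG$-module for some prime $p$, and $\bar M=\bar A\oplus\bar A'$. By Lemma~\ref{lem:minimal}(ii), $H'$ fixes no non-zero vector of $\bar A$. Thus
\begin{equation}\label{eq:fixed}
\bar A'=C_{\bar M}(H').
\end{equation}

\begin{lem}\label{lem:key}
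Every element of $A'\setminus Z$ is a shear.
\end{lem}
\begin{proof}
Let $a\in A'$. Then $\nu_aH\le A$, $\nu_aA\le[M,M]\le Z$ and $\nu_aZ=0$. Hence $\nu_a^3=0$, and so
\begin{equation}\label{eq:inverse}
\nu_{a^{-1}}=-\nu_a+\nu_a^2,\qquad\nu_{a^{-1}}^2=\nu_a^2 .
\end{equation}
If $a\notin Z$, then $a\notin H$ and $\nu_a\ne0$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\pair{\nu_a^2x}{y}=1\quad\text{for all }a\in A'\text{ and }x,y\in H .
\end{equation}

This holds when $x=y$. Indeed, $\nu_a^2x\in\ker\nu_a=(\nu_aH)^\perp$, so \eqref{eq:adjoint} and \eqref{eq:inverse} give
\begin{equation}\label{eq:diagonal}
\pair{\nu_a^2x}{x}=\pair{\nu_ax}{-\nu_ax+\nu_a^2x}=1 .
\end{equation}

For $y\in H$ define
\[
\beta_y(\bar m_1,\bar m_2)=\pair{[m_1,m_2]}{y}\qquad(m_1,m_2\in M).
\]
Since $[M,M]\le Z=Z(G)$, this is a well-defined $G$-invariant alternating bicharacter of $\bar M$. We regard it as an $\FF_p$-bilinear form whose values are written multiplicatively. Its radical is a submodule, so $\beta_y$ is either trivial or non-degenerate.

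For $x\in H$, let $\tau_x$ be the endomorphism of $\bar M$ induced by $1-x\in\FF_pG$. Then $\tau_x\bar a$ is the image of $[a,x]=\nu_ax$, and hence
\begin{equation}\label{eq:beta}
\beta_y(\bar a,\tau_x\bar a)=\pair{\nu_a^2x}{y}\qquad(a\in A').
\end{equation}

Now fix $x,y\in H$ and $a\in A'$. If $\beta_x$ is trivial, then \eqref{eq:adjoint}, \eqref{eq:inverse} and \eqref{eq:beta} yield
\[
\pair{\nu_a^2x}{y}=\pair{x}{\nu_a^2y}=\beta_x(\bar a,\tau_y\bar a)^{-1}=1 .
\]

Suppose that $\beta_x$ is non-degenerate. Then there is a unique endomorphism $e$ of $\bar M$ with $\beta_y(v,w)=\beta_x(ev,w)$ for all $v,w\in\bar M$. It commutes with $G$, because both forms are $G$-invariant. It is self-adjoint with respect to $\beta_x$, because both forms are alternating. By Schur's lemma, $\FF_p[e]$ is a finite field. Every element of a finite field is a sum of two squares, so $e=f_1^2+f_2^2$ with $f_1,f_2\in\FF_p[e]$.

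Each $f_i$ is self-adjoint and commutes with $G$. In particular, it commutes with $\tau_x$, and by \eqref{eq:fixed} it maps $\bar A'$ into itself. Write $f_i\bar a=\bar a_i$ with $a_i\in A'$. Using \eqref{eq:beta} and \eqref{eq:diagonal}, we find
\[
\pair{\nu_a^2x}{y}=\beta_x(e\bar a,\tau_x\bar a)=\prod_{i=1}^2\beta_x(\bar a_i,\tau_x\bar a_i)=\prod_{i=1}^2\pair{\nu_{a_i}^2x}{x}=1 .
\]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-v2}]
The set $A'\setminus Z$ is non-empty, and it consists of shears by Lemma~\ref{lem:key}. As $(X,H)$ is rigid, $H\cong\Z_8^2$ and $\nu_a$ is multiplication by $4$ for every $a\in A'\setminus Z$. Thus $4H=\nu_aH\le A$, and $4H\not\le Z$ by Lemma~\ref{lem:minimal}(ii). Conjugating by $g_0$, we obtain an involution $a\in A'\setminus Z$.

Identify $X$ with $H$. Then $a$ acts as $x\mapsto5x+h$ for some $h\in H$. The relation $a^2=1$ gives $6h=0$, so $h\in4H$. Hence the equation $4x+h=0$ has a solution, which is a fixed point of $a$. This is impossible, since $a$ is a non-identity element of the regular group $H'$.
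\end{proof}

Theorem~\ref{thm:main} is false for $d=3$ and holds in all other dimensions. For Theorem~\ref{thm:abelian} one dimension is left undecided: when $d=8$, our argument shows only that there is at most one transitive subgroup isomorphic to $\Z_8^2$.

\begin{question}
Can a SIC in dimension $8$ admit two different transitive abelian groups of projective unitary symmetries?
\end{question}

\end{document}
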